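# The exact number of measures that parallel hyperplanes can bisect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest number of measures in ℝ^N that can always be bisected by k parallel hyperplanes is ⌊k/2⌋ + β(N,⌈k/2⌉). Here β(p,q) is the least r for which there is a map S^{p−1}×S^{q−1} → S^{r−1} that is odd in each variable. This disproves a conjecture of Soberón and Takahashi, already for four measures and three lines in the plane. We also show that the parity condition in the Sadovek–Soberón theorem on mass assignments is necessary for all parameters, and we find the optimal number of mass assignments in many cases where that condition fails.

## 1. Introduction

All measures are finite and absolutely continuous. Parallel hyperplanes *bisect* a measure if, when the regions they determine are coloured alternately black and white, each colour receives half of the mass. A *mass assignment* gives a measure μ[V] on each d-dimensional linear subspace V ⊂ ℝ^{d+m}, depending weakly continuously on V. Throughout, d,k ≥ 1, m ≥ 0, and

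$$N=d+m,\qquad a=\lceil k/2\rceil,\qquad b=\lfloor k/2\rfloor .$$

Let M(d,m,k) be the largest n such that, for any n mass assignments, some V contains at most k parallel hyperplanes bisecting all n measures assigned to V. Thus M(N,0,k) concerns ordinary measures in ℝ^N.

### Previous results

Soberón and Takahashi [ST] conjectured that M(N,0,k) = N+k−1, and proved this for k = 2 (see also [BC]). The cases k = 1 and N = 1 are the ham sandwich and necklace theorems. Hubard and Soberón [HS] proved the conjecture when the Stirling number S(N+k−1,k) is odd. They asked whether the parity condition in their more general theorem is necessary, and showed that it is for some non-parallel arrangements.

For mass assignments, Schnider [Sc] treated k = 1. The best general result is the following.

**Theorem (Sadovek–Soberón [SS]).** If S(N+k−1,k) is odd, then M(d,m,k) ≥ N+k−1.

### New results

Let β(p,q) be the least r for which there is a continuous f: S^{p−1}×S^{q−1} → S^{r−1} with f(−x,y) = f(x,−y) = −f(x,y). This classical function is symmetric and nondecreasing. The Hopf–Stiefel number p∘q is the least r with (x+y)^r = 0 in 𝔽₂[x,y]/(x^p,y^q). One has

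$$\max(p,q)\le p\circ q\le\beta(p,q)\le p+q-1 ;$$

see [Sh, Ch. 12].

**Theorem A.** For all N,k ≥ 1,
$$M(N,0,k)=\lfloor k/2\rfloor+\beta(N,\lceil k/2\rceil).$$
The examples showing sharpness have smooth positive densities.

**Theorem B.** For all d,k ≥ 1 and m ≥ 0,
$$b+N\circ a\ \le\ M(d,m,k)\ \le\ b+\beta(N,a).$$
Moreover:

1. M(d,m,k) = N+k−1 **if and only if** S(N+k−1,k) is odd.
2. If N ≤ 9 or k ≤ 18, then M(d,m,k) = b + N∘a.
3. If $\binom{N-1}{d-1}$ is odd, then M(d,m,k) = b + β(N,a). This covers d = 1, m = 0, and every d when N is a power of two.

The lower bound b + N∘a is what the cohomological criterion of [SS, Theorem 4.2] yields. What is new is the upper bound, the "only if" in (1), and the stronger lower bound in Theorem A and in (3). We do not determine M(d,m,k) in general when $\binom{N-1}{d-1}$ is even and N∘a < β(N,a).

Here are some consequences, using the facts (F1)–(F3) below.

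- M(d,m,3) equals N+2 for odd N and N+1 for even N.
- If d+m = 16, then M(d,m,31) = 38. The cohomological bound is 31, and the conjectured value for m = 0 was 46.
- For every N there are infinitely many k with M(d,m,k) = k. For these k, choosing the direction gains nothing over the necklace theorem.
- For N ≠ 1,2,4,8, the number M(N,0,2N−1) − N is the least dimension of a Euclidean space in which ℝP^{N−1} immerses. A closed formula for M would therefore solve the immersion problem for projective spaces.

### The smallest counterexample

On the unit disc in ℂ take the four densities

$$1,\qquad |z|^2,\qquad 2+\operatorname{Re}(z+iz|z|^2),\qquad 2+\operatorname{Im}(z+iz|z|^2).$$

Fix a unit complex number v and write z = v(t+iu). A colouring by at most three lines normal to v is s(t) = sgn p(t), where p ≠ 0 is a polynomial of degree at most 3. Integrating 1, |z|², z and z|z|² in u gives 2√(1−t²) times

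$$1,\qquad (1+2t^2)/3,\qquad vt,\qquad vt(1+2t^2)/3 .$$

If s bisects all four measures, it is orthogonal to 1, |z|² and z+iz|z|². Divide the last relation by v and take real and imaginary parts. Then s(t)√(1−t²) is orthogonal on [−1,1] to all polynomials of degree at most 3, including p. This is impossible.

### Method

The main task is to turn an arbitrary map that is odd in each variable into measures that cannot be bisected. For this we adapt the majority-vote idea behind Kolmogorov's superposition theorem [Ko]. Gaussian perturbations and nonsingular bilinear maps, which we also use, appear in the recent counterexamples to the Ramos conjecture by Soberón [So] and Frick [Fr], respectively. Parts (1) and (2) of Theorem B do not depend on Sections 5 and 6.

## 2. Preliminaries

A *bilinear map of size* [p,q,r] is a bilinear map ℝ^p×ℝ^q → ℝ^r that is nonzero on every pair of nonzero vectors. Its existence implies β(p,q) ≤ r. We use the following known facts.

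**(F1)** If min(p,q) ≤ 9, there is a bilinear map of size [p,q,p∘q] [Sh, Ch. 12].

**(F2)** For p ≠ 1,2,4,8, the number β(p,p)−1 is the immersion dimension of ℝP^{p−1} [AGJ, FTY]. For p = 10,…,16, the values of β(p,p) are 16, 17, 17, 19, 23, 23, 23 [FTY]. For p ≥ 17 we have 2β(p,p) ≥ 3p+2 [GL, Prop. 3.2]. In particular, 2β(p,p) ≥ 3p−2 for all p ≥ 10.

**(F3)** Let δ be the number of i ∈ {1,…,N−1} with i ≡ 0,1,2,4 (mod 8). If 2^δ divides a, there is a bilinear map of size [N,a,a] (Hurwitz–Radon; see [Sh]).

### Colourings and bundles

For x ∈ ℝ^{k+1} put p_x(t) = x₀+x₁t+…+x_k t^k, and let

$$C_k=\{\operatorname{sgn}p_x : x\in S^k\}.$$

Up to null sets, C_k is the set of functions ℝ → {±1} with at most k sign changes. Colourings by at most k parallel hyperplanes are the functions y ↦ s(⟨y,v⟩), with s ∈ C_k and v a unit vector.

Let B = ℝP^{N−1} and let L be its tautological line bundle. We write ε^n for the trivial bundle of rank n. Define

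$$E_k=(S^{N-1}\times\mathbb R^{k+1})\big/\big((v,(x_i))\sim(-v,((-1)^ix_i))\big)\ \cong\ aL\oplus\varepsilon^{b+1}.$$

For Euclidean bundles ξ and θ over B, write ξ ≼ θ if there is a continuous fibre-preserving odd map S(ξ) → S(θ). Then aL ≼ ε^r if and only if r ≥ β(N,a). By taking joins, ξ ≼ θ implies ξ⊕ζ ≼ θ⊕ζ. We also recall that a stably trivial bundle of rank greater than dim B is trivial.

The next lemma is a variant of the argument of Haefliger and Hirsch [HH].

**Lemma 1 (cancellation).** Let λ, ξ, θ be bundles over B of ranks 1, p, p+c+1, with p ≥ 1 and c ≥ 0. Suppose that ξ⊕λ ≼ θ and N ≤ p+2c−1. Then θ ≅ θ′⊕λ for some θ′ with ξ ≼ θ′.

*Proof.* Let f be the odd map. Its restriction to S(λ) extends to a linear isometric embedding of λ. So we may write θ = θ′⊕λ, with f the identity on S(λ).

Let Ω be the bundle whose fibre at x ∈ B consists of the maps α from the unit segment of λ_x to S(θ_x) that fix both endpoints. It has the involution ᾱ(z) = −α(−z). There are equivariant fibre-preserving maps

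$$S(\xi)\to\Omega,\quad u\mapsto\Big(z\mapsto f\big(\sqrt{1-|z|^2}\,u+z\big)\Big),$$
$$S(\theta')\hookrightarrow\Omega,\quad w\mapsto\Big(z\mapsto\sqrt{1-|z|^2}\,w+z\Big).$$

On each fibre, the second is the suspension map S^l → ΩS^{l+1}, where l = p+c−1 ≥ 1. By Freudenthal's theorem it is (2l−1)-connected.

The first map is a section of the bundle (S(ξ)×_BΩ)/ℤ₂ over the projective bundle P(ξ). Since dim P(ξ) = N+p−2 ≤ 2l−1, this section deforms into the subbundle (S(ξ)×_B S(θ′))/ℤ₂. A section of that subbundle is an odd map S(ξ) → S(θ′). ∎

## 3. Lower bounds

**Proposition 2.** Suppose that some n mass assignments cannot be bisected in any V by at most k parallel hyperplanes. Put r = n−b−1. Then r ≥ N∘a. If $\binom{N-1}{d-1}$ is odd, then r ≥ β(N,a).

*Proof.* Let F be the manifold of pairs (ℓ,V), where V is a d-subspace and ℓ ⊂ V is a line. The projection π: F → B has fibre the Grassmannian G_{d−1}(ℝ^{N−1}). For a unit vector v ∈ ℓ and x ∈ S^k, consider

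$$\Big(\int_V\operatorname{sgn}p_x(\langle y,v\rangle)\,d\mu_i[V](y)\Big)_{i=1}^n .$$

This defines a map on S(π^*E_k) that is odd in x. It is continuous because hyperplanes are null sets, and it is nowhere zero by hypothesis.

Let H be the Hopf line bundle on X = P(E_k). We have shown that the pullback of nH to X̃ = P(π^*E_k) has a nowhere zero section.

*Step 1: r ≥ N∘a.* By Leray–Hirsch, X̃ → X is injective on mod 2 cohomology. So h = w₁(H) satisfies h^n = 0 in

$$H^*(X;\mathbb F_2)=A[h]/\big(h^{b+1}(h+x)^a\big),\qquad A=\mathbb F_2[x]/(x^N).$$

Thus the monic polynomial h^{b+1}(h+x)^a divides h^n in A[h]. Hence r ≥ a and (h+x)^a divides h^r. Substituting y = h+x gives r ≥ N∘a.

From now on assume that $\binom{N-1}{d-1}$ is odd.

*Step 2: E_k ≼ ε^n.* This is immediate if m = 0 or d = 1, since then F = B. In general, let γ be the stable cohomotopy Euler class of nH. It lies in a module over the degree-zero stable cohomotopy ring of X. The augmentation ideal of this ring is nilpotent.

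For a smooth bundle ϖ over X with closed fibre Y, the Becker–Gottlieb transfer [BG] satisfies ϖ_!ϖ^*γ = ϖ_!(1)γ, and ϖ_!(1) has augmentation χ(Y). The class γ pulls back to zero on X̃, and also on the double cover S(E_k), where H is trivial. The first fibre has $\binom{N-1}{d-1}$ Schubert cells, so its Euler characteristic is odd. The second fibre has Euler characteristic 2.

Hence γ is annihilated by an element of augmentation 1, which is a unit. So γ = 0. Since r ≥ max(N,a), we have dim X = N+k−1 < 2(n−1). In this range, γ = 0 implies that nH has a nowhere zero section [Cr, Prop. 4.1]. That is, E_k ≼ ε^n.

*Step 3: r ≥ β(N,a).* Suppose first that 2r ≥ N+a+1. Apply Lemma 1 with c = r−a to cancel the b+1 trivial summands of E_k one at a time. At each step p ≥ a, so N ≤ p+2c−1. We obtain aL ≼ θ, where θ is stably trivial of rank r > dim B. So θ is trivial and r ≥ β(N,a).

Otherwise r = N = a, and N∘N ≤ N forces N to be a power of two. If N ≤ 8, then β(N,a) = N∘a ≤ r by (F1). If N ≥ 16, restrict to ℝP^{N−2} and apply the preceding paragraph. It gives β(N−1,N−1) ≤ β(N−1,N) ≤ N, contrary to (F2). ∎

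## 4. From functions on the line to measures

Let ζ be a vector bundle over B, viewed inside a trivial bundle. A *k-detector with values in ζ* consists of an even nonnegative function ω ∈ L¹(ℝ) and functions g_v ∈ L¹(ℝ;ζ_{[v]}), depending continuously on v ∈ S^{N−1}, such that:

- g_{−v}(t) = g_v(−t);
- there is no pair (v,s) ∈ S^{N−1}×C_k with ∫sω = 0 and ∫s g_v = 0.

**Lemma 3.** Suppose there is a k-detector with values in ε^{n−1}. Then there are n measures on ℝ^N, with smooth positive densities, that cannot be bisected by k or fewer parallel hyperplanes. Consequently M(d,m,k) < n whenever d+m = N.

*Proof.* The map (x,h) ↦ ∫sgn(p_x)h is continuous on S^k×L¹. By compactness, |∫sω|+|∫s g_v| has a positive minimum. So the second condition in the definition survives perturbations that are small in L¹, uniformly in v.

*Normalization.* By perturbing and rescaling, we may assume that ω is even, continuous, strictly positive, and of integral 1. Let φ be the standard Gaussian density on ℝ, and define T by

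$$\int_{-\infty}^{T(t)}\omega=\int_{-\infty}^t\varphi .$$

Then T is an odd increasing C¹ diffeomorphism of ℝ. The map h ↦ (h∘T)T′ is an isometry of L¹ that commutes with reflection, and s ↦ s∘T permutes C_k. So we may assume ω = φ. Subtracting (∫g_v)φ from g_v, we may also assume ∫g_v = 0.

*Approximation by marginals.* For f ∈ L¹(ℝ^N), let R_v f ∈ L¹(ℝ) be its marginal in direction v. Then ‖R_v f‖₁ ≤ ‖f‖₁ and R_{−v}f(t) = R_v f(−t). We claim that each coordinate of g_v can be approximated, uniformly in v, by R_v f with f ∈ C_c^∞(ℝ^N).

The real functions h with ĥ ∈ C_c^∞(ℝ∖{0}) are dense among the real L¹ functions of integral zero. This follows from Hahn–Banach. A bounded function that annihilates them has Fourier transform supported at 0, so it is a polynomial and hence constant.

Use a smooth partition of unity on S^{N−1}, and then average over (v,t) ↦ (−v,−t). This approximates each coordinate of g by a finite sum of terms

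$$\chi(v)h(t)+\chi(-v)h(-t),\tag{1}$$

with χ real and smooth and h as above. For one such term, define f by

$$\hat f(\xi)=\chi(\xi/|\xi|)\,\hat h(|\xi|)+\chi(-\xi/|\xi|)\,\hat h(-|\xi|).$$

This lies in C_c^∞(ℝ^N∖{0}), and f is a real Schwartz function. The Fourier transform of R_v f is τ ↦ f̂(τv), so R_v f equals (1). Cutting f off outside a large ball proves the claim.

*Conclusion.* We obtain f₁,…,f_{n−1} ∈ C_c^∞(ℝ^N) such that φ and (R_v f_i)_i form a detector. Let φ_N be the standard Gaussian density on ℝ^N. For small η > 0, the densities

$$\varphi_N,\quad \varphi_N+\eta f_1,\quad\dots,\quad\varphi_N+\eta f_{n-1}$$

are positive. A colouring s(⟨·,v⟩) bisecting all of them would satisfy ∫sφ = 0 and ∫s R_v f_i = 0 for every i, which is impossible.

Projecting these measures orthogonally onto each d-subspace V gives n mass assignments. A bisection in V would pull back to a bisection in ℝ^N. ∎

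**Lemma 4.** If rL has a everywhere linearly independent sections, then M(d,m,k) ≤ b+r. In particular, this holds if there is a bilinear map of size [N,a,r].

*Proof.* Sections of rL are odd maps S^{N−1} → ℝ^r. So the hypothesis gives injective linear maps A(v): ℝ^a → ℝ^r, continuous in v, with A(−v) = −A(v). Let ω be the indicator function of [−1,1], and put

$$g_v(t)=\omega(t)\,\big(t^2,t^4,\dots,t^{2b};\ A(v)(t,t^3,\dots,t^{2a-1})\big)\in\mathbb R^{b+r}.$$

Then g_{−v}(t) = g_v(−t). If ∫sω = 0 and ∫s g_v = 0, then s is orthogonal on [−1,1] to 1,t,…,t^k. This is impossible for s = sgn p_x. Now apply Lemma 3. ∎

## 5. Detectors from nonlinear maps

In the next construction, q test functions force q of the k cuts into separate windows. The position of each forced cut encodes an approximation to the colouring of [−1,1]. One further test function decodes these positions and evaluates a given nonlinear map. Each remaining cut can spoil only one window, so the unspoiled windows form a majority.

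**Proposition 5.** Let k = j+q, with j ≥ 0, q even and q > 2j. If E_j ≼ θ, there is a k-detector with values in θ ⊕ (q/2)L ⊕ ε^{q/2−1}.

*Proof.* Let I = [−1,1] and K = {s|_I : s ∈ C_j}. The set K is compact in L¹(I). Write š(t) = s(−t).

For s ∈ K, the moment vector **x**(s) = (∫_I s(t)t^l dt)_{l=0}^{j} is nonzero, because s is the sign of a polynomial of degree at most j. Let f(v,s) ∈ S(θ_{[v]}) be the image of [v, **x**(s)/|**x**(s)|] under the given odd map. Then f is continuous, and

$$f(v,-s)=-f(v,s),\qquad f(-v,\check s)=f(v,s).$$

By uniform continuity, we can choose an integer ν ≥ 1 such that, for all v and all s,s′ ∈ K,

$$\|s-s'\|_1\le 8j/\nu\ \Longrightarrow\ |f(v,s)-f(v,s')|\le\tfrac1{2q}.\tag{2}$$

*Encoding.* Let i range over ±1,…,±q/2. Divide I into ν equal cells. For each i, choose nondegenerate closed intervals P_{i,1},…,P_{i,ν}, one inside each cell. Choose them so that all qν intervals are pairwise disjoint and P_{−i,l} = −P_{i,l}. Put

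$$y_i=\sum_{l=1}^{\nu}4^{-l}\,\frac{\mathbf 1_{P_{i,l}}}{|P_{i,l}|}.$$

Then y_i ≥ 0, ∫y_i < 1/3, and y_{−i}(t) = y_i(−t).

Call s ∈ K *i-clean* if it is constant on each P_{i,l}. Its *i-code* is ∫s y_i = Σ_l ±4^{−l}. This number is nonzero and determines all the signs. So two i-clean functions with the same code agree on every cell in which neither changes sign. They differ on at most 2j cells, and their L¹ distance is at most 8j/ν.

Let Z_i ⊂ (−1/3,1/3)∖{0} be the finite set of i-codes. We have Z_i = −Z_i = Z_{−i}. For i > 0 and positive z ∈ Z_i, choose an i-clean s_{i,z} ∈ K with code z. Extend this choice to all i and z by the rules s_{i,−z} = −s_{i,z} and s_{−i,z} = š_{i,z}.

*Decoding.* Define G_{i,v}: ℝ → θ_{[v]} by

- G_{i,v}(z) = f(v,s_{i,z}) for z ∈ Z_i,
- G_{i,v}(z) = 0 for |z| ≥ 1/3,

and by linear interpolation in between. This function is odd and has norm at most 1. Also G_{−i,−v} = G_{i,v}, and the derivative G′_{i,v} depends continuously on v in L¹. By (2),

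$$\Big|G_{i,v}\Big(\int s\,y_i\Big)-f(v,s)\Big|\le\tfrac1{2q}\qquad\text{for every $i$-clean }s\in K.\tag{3}$$

Take the windows W_i = [3i−1, 3i+1], which are disjoint from each other and from I. Set

$$w_i=\tfrac12\mathbf 1_{W_i}+y_i,\qquad h_v(t)=-\tfrac12\sum_i G_{i,v}'(t-3i).$$

Then w_{−i}(t) = w_i(−t). Since each G′_{i,v} is even, h_{−v}(t) = h_v(−t).

**Claim.** If s ∈ C_k and ∫s w_i = 0 for all i, then ∫s h_v ≠ 0 for all v.

The hypothesis says that

$$\tfrac12\int_{W_i}s=-\int s\,y_i\in(-\tfrac13,\tfrac13).\tag{4}$$

So s has 1+e_i sign changes in the interior of W_i, with e_i ≥ 0. At most k−q = j sign changes lie in I, so s|_I ∈ K. Let o_i be the total number of sign changes in the intervals P_{i,1},…,P_{i,ν}. By disjointness,

$$\sum_i(e_i+o_i)\le j.$$

Fix i. Let the sign changes in the interior of W_i be at 3i+u_l, where u₁ < u₂ < …. Let ε_l be the value of s just to the left of 3i+u_l. Integration by parts gives

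$$Q_i:=\int_{W_i}s\,h_v=-\sum_l\epsilon_l\,G_{i,v}(u_l).$$

We show that

$$\langle Q_i,\ f(v,s|_I)\rangle\ \ge\ 1-\tfrac1{2q}-2(e_i+o_i).\tag{5}$$

- *Suppose e_i = 0.* The left side of (4) is ε₁u₁. Since G_{i,v} is odd, Q_i = G_{i,v}(∫s y_i). If o_i = 0, then (5) follows from (3). If o_i ≥ 1, it follows from |Q_i| ≤ 1.
- *Suppose e_i = 1.* The left side of (4) is ε₁(1−(u₂−u₁)), so u₂−u₁ > 2/3. At most one of u₁ and u₂ lies in (−1/3,1/3). Hence |Q_i| ≤ 1, which gives (5).
- *Suppose e_i ≥ 2.* Then |Q_i| ≤ 1+e_i ≤ 2e_i−1, which gives (5).

The function h_v is supported in the windows. Summing (5) over i therefore gives

$$\Big\langle\int s\,h_v,\ f(v,s|_I)\Big\rangle\ \ge\ q-\tfrac12-2j\ >\ 0 .$$

This proves the claim.

Finally, put ω = w₁+w_{−1}, which is even and nonnegative. Let g_v have the components

- h_v, with values in θ_{[v]};
- (w_i−w_{−i})v, with values in L_{[v]}, for 1 ≤ i ≤ q/2;
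- w_i+w_{−i}, with values in ℝ, for 2 ≤ i ≤ q/2.

Then g_{−v}(t) = g_v(−t). By the claim, (ω,g) is a k-detector. ∎

## 6. An inequality for β

We now show that whenever a bilinear map is not available, there are enough cuts for Proposition 5. The first lemma uses Adams operations, as in [Ad].

**Lemma 6.** If 8 divides a and β(N,a) ≤ a+1, there is a bilinear map of size [N,a,a].

*Proof.* Let Γ = ℤ₂ act trivially on B, and let σ be its sign representation. The odd map S(aL) → S^a extends radially to a proper Γ-map f from the total space of aL⊗σ to (a+1)σ. We use KO_Γ with compact supports. By [Ad], with δ as in (F3),

$$KO(B)=\mathbb Z[L]/\big(L^2-1,\ 2^\delta(1-L)\big).$$

Since the action on B is trivial, KO_Γ(B) = KO(B)[σ]/(σ²−1). This ring is additively generated by real line bundles, so ψ³ acts on it as the identity.

Since 8 divides a, the representation aσ is spin. It has a Bott class u, which generates KO_Γ(aσ) freely over RO(Γ) [At, §6]. The restriction of u to the origin is e = ±2^{a/2−1}(1−σ).

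Write ψ³u = ρu with ρ ∈ RO(Γ). Forgetting the action shows that ρ has dimension 3^{a/2}. Restricting to the origin gives ρe = e. Therefore

$$\rho=1+\kappa(1+\sigma),\qquad \kappa=(3^{a/2}-1)/2.$$

The space aL⊗σ is (S^{N−1}×ℝ^a)/ℤ₂. Pull u back along the projection to ℝ^a and the product homomorphism ℤ₂×Γ → Γ. This gives a Thom class U of aL⊗σ with

$$\psi^3U=\big(1+\kappa(1+L\sigma)\big)U .$$

The exact sequence of the pair (D(σ),S(σ)) identifies KO_Γ(σ) with the ideal ℤ(1−σ) of RO(Γ). Let w correspond to 1−σ. Then σw = −w and ψ³w = w. So τ = uw ∈ KO_Γ((a+1)σ) satisfies στ = −τ and ψ³τ = τ.

Write f^*τ = zU with z ∈ KO_Γ(B). From σz = −z we get z = z₀(1−σ), with z₀ ∈ KO(B). Restricting to a point of the zero section gives rank(z₀)(1−σ)e = (1−σ)e. So z₀ has rank 1 and is a unit.

Now ψ³(zU) = zU gives

$$0=\kappa(1-\sigma)(1+L\sigma)=\kappa(1-\sigma)(1-L).$$

Hence 2^δ divides κ. Since a/2 is even, κ and a have the same 2-adic valuation. So 2^δ divides a, and (F3) applies. ∎

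**Lemma 7.** Put r = β(N,a) and c = r−a. Either there is a bilinear map of size [N,a,r], or N,a ≥ 10 and

$$2a+6c\ \ge\ 3N+5.\tag{6}$$

*Proof.* By (F1) we may assume N,a ≥ 10. Since r ≥ N∘a, the coefficient $\binom ri$ is even for c < i < N.

If r = a, taking i = 1,2,4 shows that 8 divides a, and Lemma 6 gives the bilinear map. The case r = N is symmetric. So assume r > max(N,a).

*Case a ≤ N.* By (F2), 2r ≥ 3a−2. Hence

$$6r\ \ge\ 3(N+1)+\tfrac32(3a-2)\ =\ 3N+4a+\tfrac a2\ \ge\ 3N+4a+5 ,$$

which is (6).

*Case a > N and c ≥ 2.* By (F2), 2a+6c = 2r+4c ≥ (3N−2)+8.

*Case a > N and c = 1.* Taking i = 2,4,8 shows that r ≡ 0 or 1 (mod 16). If r ≡ 1, then 16 divides a, and Lemma 6 gives r = a, a contradiction. So 16 divides r.

Inequality (6) now reads 2r ≥ 3N+1. For N ≥ 17 it follows from (F2). For N ≤ 16 and r ≥ 32 it is clear. If r = 16, then N = 10 because β(11,11) = 17, and again it holds. ∎

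## 7. Proofs of the theorems

### The upper bound M(d,m,k) ≤ b + β(N,a)

Put r = β(N,a), c = r−a, and n = b+r+1 = k+1+c. If there is a bilinear map of size [N,a,r], use Lemma 4. Otherwise, Lemma 7 gives a ≥ 10 and (6).

Let j be the largest integer with j ≡ k (mod 2) and 3j+2 ≤ k. By maximality and parity, 3j ≥ k−6 ≥ 2a−7 > 0. The number q = k−j is even and greater than 2j. By (6),

$$3(j+2c)\ \ge\ 2a+6c-7\ \ge\ 3N-2,$$

so j+2c ≥ N.

Since aL ≼ ε^r, we have

$$E_j\oplus\tfrac q2\,(L\oplus\varepsilon^1)\ \cong\ E_k\ \preceq\ \varepsilon^n .$$

Cancel the q line bundles one at a time by Lemma 1. At each step p ≥ j+1, so N ≤ p+2c−1. We obtain a bundle θ with

$$E_j\preceq\theta,\qquad \theta\oplus\tfrac q2\,(L\oplus\varepsilon^1)\cong\varepsilon^n .$$

Proposition 5 gives a k-detector with values in ζ = θ⊕(q/2)L⊕ε^{q/2−1}. This bundle is stably trivial of rank n−1 ≥ N > dim B, so it is trivial. Lemma 3 now gives M(d,m,k) < n, with examples that have smooth positive densities.

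Together with Proposition 2, this proves Theorem A, the two inequalities of Theorem B, and Theorem B(3). Theorem B(2) follows from Proposition 2, (F1) and Lemma 4.

### Proof of Theorem B(1)

We have

$$\sum_{l\ge0}S(k+l,k)z^l=\prod_{i=1}^k(1-iz)^{-1}\equiv(1-z)^{-a}\pmod 2 .$$

Put r = N+a−2. Comparing coefficients of z^{N−1} gives S(N+k−1,k) ≡ $\binom r{N-1}$ (mod 2).

Suppose this number is odd. Then N∘a = N+a−1, and multiplication of real polynomials is a bilinear map of size [N,a,N+a−1]. Proposition 2 and Lemma 4 give M(d,m,k) = N+k−1.

Suppose it is even, so that N,a ≥ 2. By Lemma 4, it suffices to find a independent sections of rL, since then M(d,m,k) ≤ b+r = N+k−2.

If N and a are both even, multiplication of complex polynomials, ℂ^{N/2}×ℂ^{a/2} → ℂ^{r/2}, provides these sections.

Otherwise N ≥ 3, because N = 2 forces a to be even. The Stiefel manifold V_a(ℝ^r) is (N−3)-connected. So the only obstruction lies in H^{N−1}(B; π_{N−2}V_a(ℝ^r)), with local coefficients. By [MS, §12], its mod 2 reduction is

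$$w_{N-1}(rL)=\binom r{N-1}w_1(L)^{N-1}=0 .$$

- If N is odd, the coefficient group is ℤ₂, so the obstruction vanishes.
- If N is even, then a and r are odd. The coefficients are ℤ twisted by w₁(rL) ≠ 0, while B is orientable. By Poincaré duality the cohomology group is ℤ₂, and reduction mod 2 is injective on it. So the obstruction vanishes again. ∎
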